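\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\E}{\mathbb{E}}
\newcommand{\V}{\mathrm{Var}}
\newcommand{\sd}{\mathrm{sd}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\bo}{\mathrm{O}}
\newcommand{\Ind}{\mathbf{1}}
\newcommand{\dlam}{\dot{\lambda}}
\newcommand{\ddlam}{\ddot{\lambda}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title{\bf One String at a Time: A Short Proof of the Limit Law for\\
the External Path Length in Tries under the Markov Model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The external path length of a trie is the cost of radix sorting its keys. Leckey, Neininger and Szpankowski showed that it is asymptotically normal when the keys come from a Markov source. Their proof combines the contraction method with separate analyses of the mean and the variance. We give a short, elementary proof of the same theorem, for every initial distribution and with the same variance constant. The depth of each string is replaced by the length of its first prefix of probability at most $1/n$. These lengths are independent, and by the Efron--Stein inequality the total error has variance $\bo(n)$. The theorem then follows from optional stopping for a single string and Lindeberg's central limit theorem.
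\end{abstract}

\section{Introduction}

We consider a trie that stores $n$ independent binary strings, each generated by the same Markov chain. Its external path length is the sum of the depths of the $n$ strings. These depths are dependent, because the depth of one string is determined by its common prefixes with all the others.

For memoryless sources, asymptotic normality of the path length goes back to Jacquet and R\'egnier \cite{JR88}. For Markov sources, the depth of a single string was studied by Jacquet and Szpankowski \cite{JS91}, and the expected path length is covered by the work of Cl\'ement, Flajolet and Vall\'ee \cite{CFV01}. The central limit theorem for the path length under the Markov model is due to Leckey, Neininger and Szpankowski. It is the main result (Theorem~6.1) of their extended abstract \cite{LNS13}, and the details appear in \cite{LNS15}.

Let us recall how that proof runs. Splitting the trie at its root gives a system of distributional recurrences. Transfer theorems for such systems yield the mean, with a Lipschitz bound on its error term. The variance is found by Mellin transforms and depoissonization in \cite{LNS13}. In \cite{LNS15} it is found by transfer theorems, poissonization and a splitting of the path length into a sum, following Schachinger \cite{Sch95}. Finally, the contraction method is applied in a product version of the Zolotarev metric. We are not aware of another proof for Markov sources. Janson \cite{Jan22} proves limit laws for additive functionals of tries over memoryless sources, using independent branches in a Poisson model followed by depoissonization. He remarks that this method applies to Markov sources as well, and leaves that case for later work.

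The proof in this paper works with a fixed number of strings and uses no recurrences. A string should separate from the others at about the time when the probability of its prefix drops to $1/n$. This passage time depends on that string alone. We show that the path length differs from the sum of the $n$ passage times by a remainder of variance $\bo(n)$, because inserting one string changes the remainder by only $\bo(1)$ in $L_2$. The sum itself has variance of order $n\log n$, so the remainder is negligible.

The tools are classical. The link between the depth of a single string and a passage time is developed for memoryless sources in Janson's survey \cite{Jan12}, which also advocates renewal theory for Markov models. Our passage time is the phrase length of a Khodak--Tunstall code; see \cite{DRS10}, and \cite{SG97} for sources with memory. We compute its moments with the usual Wald identities for Markov additive processes, cf.~\cite[Chapter XI]{As03}. Concentration inequalities were applied to tries by Devroye \cite{De02,De05}, and approximating a statistic in $L_2$ by a sum of independent variables goes back to Hoeffding \cite{Ho48}. The step we have not found in the literature is Proposition~\ref{prop:rem}, which compares the whole path length with the sum of the passage times. Apart from textbook probability, everything we use is proved below.

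\medskip\noindent
{\bf Notations:} Logarithms are natural, $\|X\|_2:=\E[X^2]^{1/2}$ and $\sd(X):=\|X-\E[X]\|_2$. We write $B(n,p)$ and ${\cal N}(0,\sigma^2)$ for the binomial and the centered normal distribution. We always take $n\ge2$. Constants $C$, and those implied by $\bo$, depend on the transition matrix only. In particular, they do not depend on the initial distribution.

\section{Tries and the Markov source model}

{\bf The Markov source:} Let $\Sigma=\{0,1\}$. A random string $\Xi=\xi_1\xi_2\ldots$ is a Markov chain on $\Sigma$ with an arbitrary initial distribution $\mu=(\mu_0,\mu_1)$ and transition matrix $(p_{ij})_{i,j\in\Sigma}$. As in \cite{LNS13}, the assumptions are
\begin{equation}\label{cond}
0<p_{ij}<1 \text{ for all } i,j\in\Sigma,\qquad p_{ij}\ne\tfrac12 \text{ for some } i,j\in\Sigma.
\end{equation}
The stationary distribution is $(\pi_0,\pi_1)=(p_{10},p_{01})/(p_{01}+p_{10})$, and the entropy rate is
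\[
H:=\pi_0H_0+\pi_1H_1,\qquad\text{where } H_i:=-\sum_{j\in\Sigma}p_{ij}\log p_{ij}.
\]
Let $\Sigma^+$ be the set of nonempty finite words. For $w\in\Sigma^+$, let $p(w)$ be the probability that $\Xi$ begins with $w$. With $\rho:=\max_{i,j}p_{ij}<1$ we have
\begin{equation}\label{decay}
p(wa)\le\rho\,p(w),\qquad w\in\Sigma^+,\ a\in\Sigma.
\end{equation}

\noindent
{\bf Tries:} Let $\Xi_1,\dots,\Xi_n$ be independent copies of $\Xi$. They are almost surely distinct by \eqref{decay}. Let $N_w$ be the number of them that begin with $w$. The depth $D_m$ of $\Xi_m$ in the trie is the length of its shortest prefix that no other string shares. Equivalently, $D_m$ is the number of shared prefixes of $\Xi_m$, the empty one included. Hence the external path length is
\begin{equation}\label{L}
L_n^\mu:=\sum_{m=1}^nD_m=n+\sum_{w\in\Sigma^+}N_w\Ind_{\{N_w\ge2\}}.
\end{equation}
The recurrences in \cite{LNS13} describe \eqref{L} without the term $n$. This deterministic shift affects none of the three theorems below.

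\section{Reduction to Independent Summands}\label{sec:red}

Call a word $w\in\Sigma^+$ \emph{heavy} if $np(w)>1$, and \emph{light} otherwise. The \emph{passage time} of $\Xi$ is the length of its first light prefix,
\[
\tau:=\min\{k\ge1:\ np(\xi_1\ldots\xi_k)\le1\}.
\]
Its dependence on $n$ is suppressed in the notation. Since $p(\xi_1\ldots\xi_k)\le\rho^{k-1}$, we have the deterministic bound
\begin{equation}\label{bounded}
1\le\tau\le C\log n.
\end{equation}
Let $\tau_m$ be the passage time of $\Xi_m$, and define $R_n$ by
\begin{equation}\label{dec}
L_n^\mu=\tau_1+\dots+\tau_n+R_n.
\end{equation}
The variables $\tau_1,\dots,\tau_n$ are independent copies of $\tau$. All the dependence in the trie is thus contained in $R_n$, and the following bound is the core of the proof.

\begin{prop}\label{prop:rem}
We have $|\E[R_n]|\le Cn$ and $\V(R_n)\le Cn$.
\end{prop}

We use the inequality of Efron and Stein \cite{ES81}, in the following form. Let $Y$ and $Y_1,\dots,Y_n$ be square integrable functions of $\Xi_1,\dots,\Xi_n$, where $Y_m$ does not involve $\Xi_m$. Then
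\begin{equation}\label{ES}
\V(Y)\le\sum_{m=1}^n\|Y-Y_m\|_2^2.
\end{equation}
To see this, let $\E_m$ denote conditional expectation given $\Xi_1,\dots,\Xi_m$. The operators $\E_m-\E_{m-1}$ are mutually orthogonal projections in $L_2$, and the $m$th one maps $Y_m$ to $0$. So $\V(Y)=\sum_m\|(\E_m-\E_{m-1})(Y-Y_m)\|_2^2$, which gives \eqref{ES}.

\begin{proof}[Proof of Proposition \ref{prop:rem}]
Let $W_k$ be the prefix of length $k$ of the last string $\Xi_n$, and put $x_k:=np(W_k)$. Let $N'_w$ be the number of strings among $\Xi_1,\dots,\Xi_{n-1}$ that begin with $w$. We count the prefixes of $\Xi_n$ that are heavy but rarely shared, or light but shared:
\[
Z:=\sum_{k\ge1}\Ind_{A_k},\qquad
A_k:=\{x_k>1,\ N'_{W_k}\le1\}\cup\{x_k\le1,\ N'_{W_k}\ge1\}.
\]

\noindent
{\bf Step 1. $Z$ is bounded in $L_2$.}
If $X$ has distribution $B(n-1,p)$ with $p>0$, then
\[
\Prob(X\ge1)\le np,\qquad
\Prob(X\le1)\le\E\Big[\frac2{X+1}\Big]=\frac{2(1-(1-p)^n)}{np}\le\frac2{np}.
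\]
Given $\Xi_n$, the variable $N'_{W_k}$ has distribution $B(n-1,p(W_k))$. Hence $\Prob(A_k\mid\Xi_n)\le2\min(x_k,1/x_k)$. By \eqref{decay} we have $x_{k+1}\le\rho x_k$, so these minima decay geometrically on both sides of $k=\tau_n$. Minkowski's inequality, applied conditionally on $\Xi_n$, gives
\begin{equation}\label{Z}
\E[Z^2\mid\Xi_n]^{1/2}\le\sum_{k\ge1}\sqrt{2\min(x_k,1/x_k)}
\le2\sqrt2\,\sum_{l\ge0}\rho^{l/2}.
\end{equation}
Thus $\|Z\|_2\le C$.

\medskip\noindent
{\bf Step 2. The mean.}
Counting shared prefixes and heavy prefixes of $\Xi_n$, we have
\[
D_n=1+\sum_{k\ge1}\Ind_{\{N'_{W_k}\ge1\}},\qquad
\tau_n=1+\sum_{k\ge1}\Ind_{\{x_k>1\}}.
\]
The $k$th indicators can differ only on $A_k$, so $|D_n-\tau_n|\le Z$. By symmetry, $R_n=\sum_m(D_m-\tau_m)$ is square integrable and $|\E[R_n]|\le n\E[Z]\le Cn$.

\medskip\noindent
{\bf Step 3. The variance.}
We have $\tau_1+\dots+\tau_n=n+\sum_{w\text{ heavy}}N_w$. Subtracting this from \eqref{L} gives
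\[
R_n=\sum_{w\in\Sigma^+}\varphi_w(N_w),\qquad
\varphi_w(j):=\begin{cases}-\Ind_{\{j=1\}},&w\text{ heavy},\\[2pt]
j\,\Ind_{\{j\ge2\}},&w\text{ light}.\end{cases}
\]
Put $R':=\sum_w\varphi_w(N'_w)$, with the same functions $\varphi_w$. This variable does not involve $\Xi_n$. Inserting $\Xi_n$ raises the counts of the words $W_k$ by one and changes no other count. Moreover,
\[
|\varphi_w(j+1)-\varphi_w(j)|\le\begin{cases}\Ind_{\{j\le1\}},&w\text{ heavy},\\[2pt]
2\cdot\Ind_{\{j\ge1\}},&w\text{ light}.\end{cases}
\]
Therefore $|R_n-R'|\le2Z$. By symmetry, removing any other string has an effect with the same distribution. Now \eqref{ES} yields $\V(R_n)\le4n\|Z\|_2^2\le Cn$.
\end{proof}

From here on we only need to study the passage time of one string.

\section{Analysis of the Mean}\label{sec:mean}

\begin{thm}\label{thm:mean}
Under \eqref{cond} we have, uniformly in $\mu$,
\[
\E[L_n^\mu]=\frac1H\,n\log n+\bo(n).
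\]
\end{thm}

Let $\lambda(s)$, for real $s$, be the larger eigenvalue of the matrix $(p_{ij}^{-s})_{i,j\in\Sigma}$. Dots denote derivatives in $s$. The characteristic polynomial is negative at $p_{00}^{-s}$. Hence its roots are distinct, $\lambda$ is smooth, and $\lambda(s)>p_{00}^{-s}$. So
\[
(\psi_0(s),\psi_1(s)):=(p_{01}^{-s},\ \lambda(s)-p_{00}^{-s})
\]
is a smooth, positive right eigenvector. The eigenvalue equation can be written as
\begin{equation}\label{eig}
\sum_{j\in\Sigma}e^{a_{ij}(s)}=1,\qquad
a_{ij}(s):=-s\log p_{ij}-\log\lambda(s)+\log\psi_j(s)-\log\psi_i(s).
\end{equation}
We have $\lambda(-1)=1$ and $\psi_0(-1)=\psi_1(-1)$, so that $e^{a_{ij}(-1)}=p_{ij}$. Let $h_i$ be the derivative of $\log\psi_i$ at $-1$. Differentiating \eqref{eig} at $s=-1$ gives, for both $i\in\Sigma$,
\begin{equation}\label{first}
\sum_{j\in\Sigma}p_{ij}d_{ij}=0,\qquad
d_{ij}:=\dot a_{ij}(-1)=-\log p_{ij}-\dlam(-1)+h_j-h_i.
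\end{equation}
When we average over $i$ with weights $\pi_i$, the terms $h_j-h_i$ cancel by stationarity. This shows that $\dlam(-1)=H$.

Put $S_k:=-\log p(\xi_1\ldots\xi_k)$, so that $\tau=\min\{k\ge1:S_k\ge\log n\}$. By \eqref{first},
\begin{equation}\label{M}
M_k:=\sum_{l=1}^{k-1}d_{\xi_l\xi_{l+1}}=S_k-S_1-(k-1)H+h_{\xi_k}-h_{\xi_1},\qquad k\ge1,
\end{equation}
is a martingale in the filtration of $(\xi_k)_{k\ge1}$, with $M_1=0$.

\begin{lem}\label{lem:tau}
We have $H\tau=\log n-M_\tau+\varepsilon$, where $\E[M_\tau]=0$ and $\|\varepsilon\|_2\le C$.
\end{lem}

\begin{proof}
The stopping time $\tau$ is bounded by \eqref{bounded}, so $\E[M_\tau]=0$. By \eqref{M}, the identity holds with
\[
\varepsilon=(S_\tau-\log n)-S_1+H+h_{\xi_\tau}-h_{\xi_1}.
\]
The overshoot $S_\tau-\log n$ is nonnegative. It is at most $S_1$ if $\tau=1$, and at most $\max_{i,j}(-\log p_{ij})$ otherwise. Thus $|\varepsilon|\le S_1+C$. Finally, $\E[S_1^2]=\sum_{i:\,\mu_i>0}\mu_i\log^2\mu_i\le2$.
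\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
Lemma~\ref{lem:tau} gives
\begin{equation}\label{Etau}
\E[\tau]=\frac1H\log n+\bo(1).
\end{equation}
Insert this into \eqref{dec} and use Proposition~\ref{prop:rem}.
\end{proof}

\section{Analysis of the Variance}\label{sec:var}

\begin{thm}\label{thm:var}
Under \eqref{cond} we have, uniformly in $\mu$,
\[
\V(L_n^\mu)=\sigma^2n\log n+\bo\big(n\sqrt{\log n}\big),
\]
where
\begin{equation}\label{sigma}
\sigma^2=\frac{\ddlam(-1)-\dlam^2(-1)}{\dlam^3(-1)}
=\frac1{H^3}\sum_{i\in\Sigma}\pi_ip_{i0}p_{i1}
\left(\log\frac{p_{i0}}{p_{i1}}+\frac{H_1-H_0}{p_{01}+p_{10}}\right)^2>0.
\end{equation}
\end{thm}

\begin{proof}
Let $v:=\ddlam(-1)-\dlam^2(-1)$ and $g_i$ be the second derivatives at $-1$ of $\log\lambda$ and $\log\psi_i$, respectively. Define $\sigma^2:=v/H^3$, which is the first expression in \eqref{sigma}. Differentiating \eqref{eig} twice at $s=-1$ gives
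\begin{equation}\label{second}
\sum_{j\in\Sigma}p_{ij}\big(d_{ij}^2+g_j-g_i\big)=v,\qquad i\in\Sigma.
\end{equation}

\noindent
{\bf Step 1. The constant.}
Averaging \eqref{second} with weights $\pi_i$ and using \eqref{first}, we obtain
\[
v=\sum_{i,j\in\Sigma}\pi_ip_{ij}d_{ij}^2=\sum_{i\in\Sigma}\pi_ip_{i0}p_{i1}(d_{i1}-d_{i0})^2.
\]
Here $d_{i1}-d_{i0}=\log(p_{i0}/p_{i1})+h_1-h_0$. The two equations in \eqref{first} read $H_0-H=-p_{01}(h_1-h_0)$ and $H_1-H=p_{10}(h_1-h_0)$. Hence $h_1-h_0=(H_1-H_0)/(p_{01}+p_{10})$, which gives the second expression in \eqref{sigma}.

Suppose that $v=0$. Then all $d_{ij}$ vanish. From $d_{00}=d_{11}=0$ we get $p_{00}=p_{11}=e^{-H}$, and so $p_{01}=p_{10}$. From $d_{01}+d_{10}=0$ we get $p_{01}p_{10}=e^{-2H}$. Thus all four $p_{ij}$ are equal, contrary to \eqref{cond}. So $\sigma^2>0$.

\medskip\noindent
{\bf Step 2. One string.}
By \eqref{first} and \eqref{second}, the process $M_k^2+g_{\xi_k}-(k-1)v$ is a martingale. Optional stopping and \eqref{Etau} yield
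\[
\E[M_\tau^2]=v\,\E[\tau]+\bo(1)=\frac vH\log n+\bo(1).
\]
By Lemma~\ref{lem:tau} and the triangle inequality for $\sd$, we have $H\,\sd(\tau)=\|M_\tau\|_2+\bo(1)$. Therefore
\begin{equation}\label{sdtau}
\sd(\tau)=\sigma\sqrt{\log n}+\bo(1).
\end{equation}

\noindent
{\bf Step 3. The trie.}
The triangle inequality in \eqref{dec} and Proposition~\ref{prop:rem} give
\[
\sd(L_n^\mu)=\sqrt n\,\sd(\tau)+\bo(\sqrt n)=\sigma\sqrt{n\log n}+\bo(\sqrt n).
\]
Squaring completes the proof.
\end{proof}

\section{Asymptotic Normality}\label{sec:limit}

We can now prove the main theorem of \cite{LNS13}.

\begin{thm}\label{thm:limit}
Assume \eqref{cond}. For every initial distribution $\mu$,
\[
\frac{L_n^\mu-\E[L_n^\mu]}{\sqrt{n\log n}}\stackrel{d}{\longrightarrow}{\cal N}(0,\sigma^2)\qquad(n\to\infty),
\]
where $\sigma^2>0$ is the constant in \eqref{sigma}, which does not depend on $\mu$.
\end{thm}

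\begin{proof}
By \eqref{dec},
\[
\frac{L_n^\mu-\E[L_n^\mu]}{\sqrt{n\log n}}
=\sum_{m=1}^n\frac{\tau_m-\E[\tau]}{\sqrt{n\log n}}+\frac{R_n-\E[R_n]}{\sqrt{n\log n}}.
\]
The $n$ terms of the sum are independent and centered. Their variances add up to $\V(\tau)/\log n$, which tends to $\sigma^2$ by \eqref{sdtau}. By \eqref{bounded}, each term is bounded in absolute value by $C\sqrt{(\log n)/n}\to0$, so Lindeberg's condition holds. Hence the sum converges in distribution to ${\cal N}(0,\sigma^2)$. The last term tends to $0$ in $L_2$ by Proposition~\ref{prop:rem}, and Slutsky's lemma finishes the proof.
\end{proof}

\section{Comparison with the contraction method}

The contraction argument in \cite{LNS13,LNS15} needs the asymptotic variance and the Lipschitz bound for the mean before it can start. It treats two special initial distributions first and then transfers the result to general $\mu$. Here the decomposition \eqref{dec} gives the mean, the variance and the limit law together, for all $\mu$ at once. No information on $\E[L_n^\mu]$ enters the limit law, because each part of \eqref{dec} is centered at its own mean. The error terms in Theorems~\ref{thm:mean} and~\ref{thm:var} are those of \cite[Theorem 2.1]{LNS15}. The proof does not identify the terms of order $n$ in these moments, for which the analytic methods of \cite{LNS13} remain the natural tool.

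The two approaches also use the Markov property differently. The recurrences rely on it from the start, whereas Section~\ref{sec:red} uses only \eqref{decay}. Proposition~\ref{prop:rem} and the proof of Theorem~\ref{thm:limit} therefore apply to independent strings from any source on a finite alphabet that satisfies \eqref{decay} for some $\rho<1$. For such a source, if $\V(\tau)\to\infty$, then the path length has variance asymptotic to $n\V(\tau)$ and, after standardization, converges to ${\cal N}(0,1)$. The Markov property served only to compute the first two moments of $\tau$.

\end{document}
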